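# Ordering Problems on Partial Orders of Bounded Width: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordering problem asks for an extension of a partial order that satisfies a list of local constraints, such as betweenness or intermezzo triples. The intermezzo problem is known to be in XP and W[1]-hard when parameterized by the width of the partial order. We classify all problems of this kind. For every finite set of constraint types, of any arity and with or without ties, the problem is fixed-parameter tractable, or it is in XP and XNLP-hard, or it is NP-complete for some constant width. The borders are given by simple exchange properties. Without ties, the three cases become polynomial, XNLP-complete, and NP-complete for constant width. We also obtain a dichotomy for the corresponding minimization problems.

## 1 Introduction

Many scheduling and reconstruction tasks come with a known partial order and with further local conditions on the final order. Such tasks are usually NP-hard, but they may become tractable when the partial order has small width. This paper determines for which kinds of conditions this happens.

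**Total Ordering.** A *betweenness* triple $(x,y,z)$ allows the orderings $xyz$ and $zyx$. A *cyclic* triple allows $xyz$, $yzx$ and $zxy$, and an *intermezzo* triple allows $xyz$ and $yzx$. Each of them gives an NP-complete problem, and Guttmann and Maucher [11] classified the problems defined by pairs and triples. Beisegel, Köhler, Ratajczak, Scheffler and Strehler [1] showed that intermezzo constraints also govern the recognition of last-in trees of Generic Search.

**Temporal Constraints.** If constraints may have any arity and elements may be tied, we arrive at the *temporal constraint satisfaction problems*. Bodirsky and Kára [4] proved that each of them is in P or NP-complete. Their reductions do not control the width, since they introduce new elements for every constraint.

**Partial Orders of Bounded Width.** A partial order of width $k$ has $O(n^k)$ ideals, and dynamic programming over them goes back at least to Colbourn and Pulleyblank [7]. Beisegel et al. [1] solved the intermezzo problem in this way and proved that it is W[1]-hard in the width. Similar results are known for individual path and scheduling problems [2, 3, 6]. These results do not tell us which constraints admit the dynamic program, whether other algorithms work when it fails, or when the width can be removed from the exponent.

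**Our Contribution.** We answer these three questions for all temporal constraints. Take two orderings allowed by a constraint. Order a set $S$ of elements as in the first, and append the remaining elements as in the second. The complexity depends on when the result is allowed again.

- If this holds whenever $S$ is a prefix of the first ordering, or whenever it is a prefix of the second, then the problem is fixed-parameter tractable.
- If it holds whenever $S$ is a prefix of both, then the problem is in XP.
- Both algorithms extend to constraints that are closed under breaking ties in a natural way and have the respective property for each fixed pattern of ties.

Section 3 gives these algorithms. Section 4 shows that the list is complete: all other problems are XNLP-hard if they lack the first property, and NP-complete for some constant width if they lack the second. The classification is stated in Theorem 5.1. It is followed by a dichotomy for minimization problems and an XNLP-completeness result for last-in trees.

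The running time bound of [1] was shown to be optimal under the Exponential Time Hypothesis, whose refutation has recently been announced [15]. None of our results uses this hypothesis.

## 2 Preliminaries

An *ordering* $\sigma$ of a finite set $X$ is a sequence of non-empty disjoint *blocks* with union $X$. We write $x\prec_\sigma y$ if $x$ lies in an earlier block than $y$. We write $x\sim_\sigma y$ if they lie in the same block, and call them *tied*. An ordering is *linear* if all blocks are singletons. A *placement* is a map $X\to\mathbb Q$; it induces an ordering.

A *prefix set* of $\sigma$ is a union of initial blocks, including $\emptyset$ and $X$. We write $\sigma[S]$ for the restriction to $S$, $\bar\sigma$ for the reverse, and $\sigma\tau$ for a concatenation. The *refinement* $\sigma*\tau$ arises from $\sigma$ by ordering each block according to $\tau$. This product is associative, and it ties two elements exactly if both factors do.

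A *relation* on $X$ is a set of orderings of $X$. A *language* $\Gamma$ is a finite set of relations on sets of the form $\{1,\dots,r\}$, where $r\ge1$ is the *arity*. A *constraint* consists of a relation $R\in\Gamma$ and elements $x_1,\dots,x_r$, not necessarily distinct. An ordering *satisfies* it if it induces a member of $R$ on the indices. We regard a constraint as a relation on its *scope* $\{x_1,\dots,x_r\}$.

**Problem 1 ($\Gamma$-Extension).**
*Instance:* A set $A$ of $n$ elements, a set $B$ of pairs, and a set $C$ of constraints.
*Question:* Is there an ordering of $A$ that satisfies $C$ and has $x\prec y$ for all $(x,y)\in B$?

The *width* of an instance is the largest number of elements no two of which are joined by a directed path in $(A,B)$. For acyclic $B$, this is the width of the partial order generated by $B$. The parameter $k\le n$ is a given upper bound on the width. A language is *linear* if its relations contain only linear orderings. In that case, any solution can be made linear by breaking ties arbitrarily.

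**Definition 2.1.** Let $R$ be a relation on $X$, and consider the condition
$$\sigma[S]\,\tau[X\setminus S]\in R\qquad(\sigma,\tau\in R).$$
We call $R$ *forward* if it holds whenever $S$ is a prefix set of $\sigma$. We call $R$ *backward* if it holds whenever $S$ is a prefix set of $\tau$, and *memoryless* if it holds whenever $S$ is a prefix set of both.

The relation $R$ is *refinable* if it is closed under $*$. A *layer* of $R$ consists of all its members with a given set of tied pairs. We call $R$ *layerwise* forward, backward or memoryless if it is refinable and every layer has the respective property.

A language has one of these properties if all its relations do. It is *greedy* if it is forward, backward, layerwise forward or layerwise backward.

Forward and backward relations are memoryless, and reversal exchanges the two notions. All properties pass from a relation to its constraints. The relations $x\prec y$, $x\sim y$ and $x\not\sim y$ are forward and backward. In the terminology of [4], forward, refinable and layerwise forward mean preservation by the operations pp, lex and ll, respectively.

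The class XNLP [6, 8] consists of the parameterized problems that can be solved nondeterministically in time $f(k)n^{O(1)}$ and space $f(k)\log n$. Hardness refers to parameterized logspace reductions and implies W[$t$]-hardness for all $t$. We use the following problem.

**Problem 2 (Accepting NNCCM).**
*Instance:* Positive integers $k,N$ in unary and a sequence of $m$ *checks* $(i,j,a,b)$, where $1\le i,j\le k$ and $0\le a,b\le N$.
*Question:* Are there *counter values* $0\le v^i_1\le\dots\le v^i_m\le N$ for $1\le i\le k$ such that $(v^i_t,v^j_t)\ne(a,b)$ whenever the $t$-th check is $(i,j,a,b)$?

**Theorem 2.2 (Bodlaender et al. [6]).** *Accepting NNCCM is XNLP-complete when parameterized by $k$.*

## 3 Algorithms for Partial Orders of Bounded Width

Throughout this section, $B$ is acyclic and every constraint is non-empty, since otherwise there is no solution. The notation $O^*$ hides factors polynomial in the input size.

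### 3.1 Memoryless and Forward Languages

A *step* is a pair $(S,Z)$, where $S$ is an ideal (a downward closed set) of the partial order and $Z$ is a non-empty set of minimal elements of $A\setminus S$. It is *admissible* if every constraint whose scope $X$ meets $Z$ contains an ordering with prefix set $S\cap X$ and next block $Z\cap X$. A sequence $(Z_1,\dots,Z_j)$ is *admissible* if every $(Z_1\cup\dots\cup Z_{i-1},Z_i)$ is an admissible step.

**Lemma 3.1.** *Let all constraints be memoryless and let $\sigma$ be an admissible sequence. Then every constraint contains an ordering that begins with the restriction of $\sigma$ to its scope. Hence, the solutions are exactly the admissible sequences that cover $A$.*

*Proof.* Fix a constraint with scope $X$ and use induction on the length of $\sigma$. Let $(S,Z)$ be the last step. We may assume that $Z$ meets $X$. By induction, some member $\tau$ of the constraint begins with $\sigma[S\cap X]$. By admissibility, some member $\tau'$ has prefix set $S\cap X$ and next block $Z\cap X$. Then $\tau[S\cap X]\,\tau'[X\setminus S]$ is the required member.

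Admissible sequences respect $B$ by definition, and every solution is an admissible sequence. ∎

This gives the algorithm of [1] in its general form. For arity three, dynamic programming over subsets also appears in [9, 12].

**Theorem 3.2.** *If $\Gamma$ is memoryless, then $\Gamma$-Extension is in XNLP and can be solved in time $O^*((2n/k+2)^k)$.*

*Proof.* By Dilworth's theorem, $A$ is covered by $k$ chains, so there are at most $(n/k+1)^k$ ideals. Each has at most $2^k$ steps. By Lemma 3.1, it suffices to search for a path of admissible steps from $\emptyset$ to $A$.

A nondeterministic algorithm guesses this path. It stores only the current block and the at most $k$ maximal elements of the current ideal. Membership in the ideal is a reachability question, and both answers can be certified in logarithmic space by the Immerman–Szelepcsényi theorem. ∎

For forward languages, no backtracking is necessary. The same principle underlies the algorithms of [4] and those for AND/OR precedence constraints [13].

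**Theorem 3.3.** *If $\Gamma$ is forward or backward, then $\Gamma$-Extension can be solved in time $O^*(2^k)$. If $\Gamma$ is also linear, then it can be solved in polynomial time.*

*Proof.* By reversal, we may assume that $\Gamma$ is forward. We append arbitrary admissible steps as long as possible, trying at most $2^k$ blocks each time.

Suppose that there is a solution $\tau$ and that the current sequence $\sigma$ covers $S\ne A$. We claim that $\sigma\,\tau[A\setminus S]$ is a solution. It respects $B$ because $S$ is an ideal. By Lemma 3.1, a constraint with scope $X$ contains an ordering that begins with $\sigma[S\cap X]$. As it is forward, it also contains $\sigma[S\cap X]\,\tau[X\setminus S]$. This proves the claim, so $\sigma$ can be extended.

If $\Gamma$ is linear, we may choose $\tau$ linear, and it suffices to try singleton blocks. ∎

### 3.2 Layerwise Languages

The relation "$u\sim v$ implies $x\sim y$" is not memoryless, because it passes information from the beginning of an ordering to its end. Nevertheless, it can be handled by computing the forced ties in advance. Propagation of equalities is familiar from [5, 14]. Here we need a relaxation that is both refinable and accessible to the algorithms above.

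**Lemma 3.4.** *Let $\mathcal P$ be one of the properties forward, backward and memoryless, and let $\Gamma$ be layerwise $\mathcal P$. There is a language $\Gamma'$ with property $\mathcal P$ such that $\Gamma$-Extension can be solved in polynomial time with $O(n^3)$ calls to $\Gamma'$-Extension, all on the same $A$ and $B$.*

*Proof.* We maintain an equivalence relation $E$ on $A$ whose pairs are tied in every solution. Initially, $E$ is equality. Whenever we add a pair, we close $E$ to an equivalence relation and start a new round. Thus, there are at most $n$ rounds.

For a constraint with scope $X$, let $R$ be the set of its members that tie all pairs of $E\cap X^2$. If $R$ is empty, we reject. If all members of $R$ tie a common pair outside $E$, we add this pair. Otherwise, the product of all members of $R$ ties exactly $E\cap X^2$. Hence, the layer $L$ with these ties is non-empty. Define
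$$\widehat L=\{\sigma : \sigma\text{ ties }E\cap X^2,\text{ and }\sigma*\lambda\in L\text{ for all }\lambda\in L\}.$$
This relation has four properties.

1. It contains $R$, because $R$ is refinable.
2. Its members with ties exactly $E\cap X^2$ lie in $L$, because they satisfy $\sigma*\lambda=\sigma$.
3. It is refinable, because $(\sigma*\tau)*\lambda=\sigma*(\tau*\lambda)$.
4. It has property $\mathcal P$. Indeed, prefix sets of $\sigma$ are unions of classes of $E\cap X^2$ and are prefix sets of $\sigma*\lambda$. The same holds for $\tau$. Moreover,
$$\big(\sigma[S]\,\tau[X\setminus S]\big)*\lambda=(\sigma*\lambda)[S]\,(\tau*\lambda)[X\setminus S].$$

The *relaxed instance* has the pairs $B$, the constraints $\widehat L$, and a constraint $x\sim y$ for every pair of $E$. By 1, every solution solves the relaxed instance. We reject if the latter has no solution. Otherwise, we test for each pair $(x,y)\notin E$ whether it has a solution with $x\not\sim y$. If one test fails, we add that pair to $E$.

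If all tests succeed, then by 3 the product of these solutions is a relaxed solution that ties exactly $E$. (If there is no pair to test, any relaxed solution does.) By 2, it solves the original instance, and we accept. By 4, all calls use relations of bounded arity with property $\mathcal P$. ∎

## 4 Hardness of the Remaining Languages

A *gadget* is an instance with some marked elements, its *terminals*. The other elements are *inner*. The gadget *defines* the set of orderings of the terminals that extend to solutions. Each copy of a gadget receives its own inner elements.

For each defined ordering, we fix one extension. We *attach* every inner element to a last terminal that does not come after it, or to a first terminal if there is none. Since $\mathbb Q$ is dense, we have the following.

**Observation 4.1.** *If the terminals are placed according to a defined ordering, then the placement extends to a solution in which each inner element is arbitrarily close to the terminal it is attached to.*

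### 4.1 Defining Clauses

We first show that non-greedy languages define betweenness. This fact and the use of grids are due to Bodirsky and Kára [4]. We include a finite proof, since we need the same tools again in Section 4.3.

On a grid, let $\rho$ be the ordering by the first coordinate, whose blocks are the *rows*. Let $\gamma$ be the ordering by the second coordinate. An ordering is *regular* on a subgrid if it agrees there with one of
$$\rho,\quad\rho*\gamma,\quad\rho*\bar\gamma,\quad\gamma,\quad\gamma*\rho,\quad\gamma*\bar\rho.$$

**Lemma 4.2.** *For every $m$ there is a number $g(m)\ge m$ with the following property. If an ordering of a $g(m)\times g(m)$ grid has $(a,b)\prec(a',b')$ whenever $a<a'$ and $b<b'$, then it is regular on some $m\times m$ subgrid.*

*Proof.* We may assume $m\ge4$. Color each $2\times2$ subgrid by the ordering of its four points. By the product Ramsey theorem [10], a sufficiently large grid has an $m\times m$ subgrid on which this color is constant. Renumber its rows and columns from $1$ to $m$. The comparison of two points now depends only on the comparisons of their coordinates.

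The points $(1,2)$ and $(2,1)$ are not tied. Otherwise, $(1,4)$ would be tied with both $(2,2)$ and $(3,3)$. By symmetry, assume $(1,2)\prec(2,1)$. Then a point in an earlier row comes first whenever the columns differ. The same holds within a column, since $(1,2)\prec(2,1)\prec(3,2)$. Finally, the rows are all tied, all increasing or all decreasing. ∎

The *grid gadget* on an ordered set $I$ has the elements $I\times I$. It contains all pairs and all constraints over $\Gamma$ that are satisfied by both $\rho$ and $\gamma$. Thus, if $\sigma,\tau\in R\in\Gamma$ are induced by maps $s,t$ into $I$, then the gadget contains the constraint $R$ on the points $(s(x),t(x))$. We will also use the identity
$$\sigma*\overline{\sigma*\bar\tau}=\sigma*\tau.\tag{1}$$
It shows that a relation closed under $(\sigma,\tau)\mapsto\sigma*\bar\tau$ is refinable.

**Lemma 4.3.** *If $\Gamma$ is neither forward nor layerwise forward, then some gadget defines $x\prec y\vee x\prec z$.*

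*Proof.* Let $r$ be the largest arity in $\Gamma$. Let $I$ consist, in increasing order, of a set $I_0$ of $g(r)$ indices, indices $p<q$, a set $I_1$ of $g(g(r))$ indices, and an index $h$. Set $x'=(q,q)$, $y'=(p,h)$ and $z'=(h,p)$. We claim that every solution of the grid gadget has $x'\prec y'$ or $x'\prec z'$.

Suppose that some solution has neither. In it, $I_0\times I_1$ precedes $y'$, $I_1\times I_0$ precedes $z'$, and $x'$ precedes $I_1\times I_1$. So both $I_0\times I_1$ and $I_1\times I_0$ precede $I_1\times I_1$.

Choose a regular $g(r)\times g(r)$ subgrid $P\times Q$ of $I_1\times I_1$. As the situation is invariant under transposition, we may assume that it is ordered as $\gamma$, $\gamma*\rho$ or $\gamma*\bar\rho$. Choose a regular $r\times r$ subgrid $P'\times Q'$ of $I_0\times Q$.

Let $R\in\Gamma$ be a relation on $X$, let $\sigma,\tau\in R$, and let $S$ be a prefix set of $\sigma$. Represent $\sigma$ by rows from $P'$ on $S$ and by rows from $P$ on $X\setminus S$. Represent $\tau$ by columns from $Q'$. The corresponding constraint yields
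$$\varphi[S]\,\psi[X\setminus S]\in R,\tag{2}$$
where $\varphi$ is one of the expressions $\sigma,\ \sigma*\tau,\ \sigma*\bar\tau,\ \tau,\ \tau*\sigma,\ \tau*\bar\sigma$, and $\psi$ is one of the last three. The two expressions do not depend on $R$, $\sigma$, $\tau$ or $S$.

If the expressions are $\sigma$ and $\tau$, then $\Gamma$ is forward. In all other cases, $\Gamma$ is refinable:

- If $\varphi$ or $\psi$ is a product, take $S=X$ or $S=\emptyset$ in (2), and use (1) if necessary.
- If both are $\tau$, then (2) moves $S$ to the front of $\tau$. Doing so for all prefix sets of $\sigma$ in turn gives $\sigma*\tau$.

Now let $\sigma$ and $\tau$ lie in the same layer. Then every product above equals its first factor. So (2) gives either $\sigma[S]\,\tau[X\setminus S]$ or $\tau[S]\,\tau[X\setminus S]$, both of which have the ties of that layer. In the second case, we move all prefix sets of $\sigma$ contained in $S$ to the front in turn, and again obtain $\sigma[S]\,\tau[X\setminus S]$. Hence, $\Gamma$ is layerwise forward. This contradiction proves the claim.

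Add terminals $x,y,z$ and the pairs $x\prec x'$, $y'\prec y$ and $z'\prec z$. By the claim, every solution has $x\prec y$ or $x\prec z$. Conversely, if $x\prec y$, order the grid as $\gamma$, which has $z'\prec x'\prec y'$. Place $x'$ and $y'$ between $x$ and $y$, and place $z'$ before all terminals. If $x\prec z$, use $\rho$ in the same way. ∎

A *clause* is a relation of the form $x_1\prec y_1\vee\dots\vee x_m\prec y_m$ with $m\ge2$.

**Lemma 4.4.** *If $\Gamma$ is not greedy, then every clause is defined by a gadget.*

*Proof.* Lemma 4.3 and its reversed version give $y\prec x\vee y\prec z$ and $x\prec y\vee z\prec y$. Their conjunction is the betweenness constraint on $(x,y,z)$.

With inner elements $z,z'$, impose betweenness on $(p,q,z)$, $(q,z,z')$, $(p',q',z)$ and $(q',z,z')$. This defines the relation $\mathrm{Same}(p,q;p',q')$, which says that $p\prec q$ and $p'\prec q'$, or that $q\prec p$ and $q'\prec p'$.

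For a clause, introduce inner elements $x_i',y_i',z_i$ and put $z_{m+1}=z_1$. For all $i$, require $x_i\prec x_i'$, $y_i'\prec y_i$ and $\mathrm{Same}(z_i,z_{i+1};x_i',y_i')$. Every solution has $z_i\prec z_{i+1}$ for some $i$, and then $x_i\prec y_i$.

Conversely, let $x_j\prec y_j$. Order the $z_i$ so that $z_i\prec z_{i+1}$ holds only for $i=j$. Place $x_j'\prec y_j'$ between $x_j$ and $y_j$. For $i\ne j$, place $y_i'$ before and $x_i'$ after all terminals. ∎

A *bit* $b$ is a pair of elements $b^0,b^1$. It is *true* if $b^0\prec b^1$ and false otherwise. We identify the literals $b$ and $\neg b$ with the inequalities $b^0\prec b^1$ and $b^1\prec b^0$. A literal is true whenever its inequality holds. Thus, clause gadgets enforce Boolean clauses on bits.

### 4.2 XNLP-Hardness

A clause on distant bits may have inner elements that are incomparable to everything in between. To keep the width small, we arrange many such gadgets so that their inner elements form few chains. The device for this is a bit whose *position* depends on its value.

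**Theorem 4.5.** *If $\Gamma$ is not greedy, then $\Gamma$-Extension is XNLP-hard when parameterized by the width.*

*Proof.* We reduce from Accepting NNCCM. For $1\le i\le k$, $1\le t\le m$ and $1\le s\le N$, introduce a bit $\beta^i_{t,s}$, intended to mean $v^i_t\ge s$. For $t<m$, introduce a further bit $\xi^i_{t,s}$ and the two *transfer clauses*
$$\neg\beta^i_{t,s}\vee\xi^i_{t,s}\qquad\text{and}\qquad\neg\xi^i_{t,s}\vee\beta^i_{t+1,s}.$$
If the $t$-th check is $(i,j,a,b)$, add the *check clause*
$$\neg\beta^i_{t,a}\vee\beta^i_{t,a+1}\vee\neg\beta^j_{t,b}\vee\beta^j_{t,b+1},$$
omitting literals whose last index is $0$ or $N+1$. All clauses are realized by Lemma 4.4.

Each element of a bit and each inner element of a transfer gadget is described by a triple $(i,t,s)$ and one of constantly many *roles*. For each $i$, each role and each parity of $t$, we make these elements a chain of $B$, in the lexicographic order of $(t,s)$. We number the inner elements of each check gadget and make those with the same number a chain, in the order of $t$. This covers all elements by $O(k)$ chains. The construction needs only logarithmic space.

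Suppose that there is a solution. Let $v^i_t$ be the largest $s$ such that $\beta^i_{t,s}$ is true, or $0$ if there is none. The transfer clauses give $v^i_t\le v^i_{t+1}$. If $(v^i_t,v^j_t)=(a,b)$ for the $t$-th check, then all literals of its clause are false. So all checks are passed.

Conversely, suppose that values $v^i_t$ pass all checks. Make $\beta^i_{t,s}$ and $\xi^i_{t,s}$ true exactly if $s\le v^i_t$. This satisfies all clauses. Choose disjoint open intervals $W_{t,s}\subseteq\mathbb Q$, arranged in lexicographic order. Place the two elements of each bit, untied and in the order given by its value, as follows:

- $\beta^i_{t,s}$ lies in $W_{t,s}$;
- $\xi^i_{t,s}$ lies in $W_{t,s}$ if it is true, and in $W_{t+1,s}$ if it is false.

By Observation 4.1, each inner element can be placed in the interval of the terminal it is attached to. The inner elements of the $t$-th check gadget then lie in $\bigcup_sW_{t,s}$, so their chains are respected.

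For the other chains, fix $i$ and $t$, and write $v=v^i_t$.

- Consider the first transfer gadget. For $s\le v$, all its terminals lie in $W_{t,s}$. For $s>v$, it has a false bit in $W_{t,s}$ and a false bit in $W_{t+1,s}$. So the ordering of its terminals, and hence the attachment, is the same for all $s>v$.
- Consider the second transfer gadget. For $s>v$, all its terminals lie in $W_{t+1,s}$. For $s\le v$, it has a true bit in $W_{t,s}$ and a true bit in $W_{t+1,s}$. So the attachment is the same for all $s\le v$.

Therefore, every role has a threshold $w\in\{0,v,N\}$ such that its element lies in $W_{t,s}$ for $s\le w$ and in $W_{t+1,s}$ for $s>w$. These positions increase with $s$, and they precede all positions used for $t+2$. Hence, all chains are respected. ∎

### 4.3 NP-Hardness for Constant Width

A relation that is not memoryless links two distant parts of an ordering without any element that moves between them. To use this link, we must be able to prescribe the ordering of each part, including its ties.

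**Lemma 4.6.** *Let $\Gamma$ be neither greedy nor refinable. There is a gadget with terminals $p,q,x,y$ such that:*

1. *every solution has $p\prec q$ or $x\sim y$;*
2. *every placement of the terminals with $p\prec q$ and $x\prec y$, or with $q\prec p$ and $x\sim y$, extends to a solution.*

*Proof.* Let $r\ge2$ be the largest arity, and take the grid gadget on $g(r)$ indices. Call a solution *good* if every row precedes all later rows. For example, $\rho$ is good.

Every good solution ties two distinct points of some row. Otherwise, it agrees with $\rho*\gamma$ or $\rho*\bar\gamma$ on an $r\times r$ subgrid. Representing $\sigma,\tau\in R$ on this subgrid and using (1) would show that $\Gamma$ is refinable.

Consider sets of pairs, each pair consisting of two distinct points of one row. Choose an inclusion-maximal such set $M$ for which some good solution $\sigma_0$ ties no pair of $M$. Let $x=(a,b)$ and $y=(a,b')$ with $b<b'$ be tied in $\sigma_0$. By maximality, every good solution that ties no pair of $M$ ties $x$ and $y$.

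Add the clause $u\prec u'\vee u'\prec u$ for each $\{u,u'\}\in M$. Add new elements $p,q$, and the clause $p\prec q\vee u\prec u'$ whenever $u$ lies in an earlier row than $u'$. If $p\prec q$ fails, then the grid is ordered by a good solution that ties no pair of $M$. This proves 1. For 2, order the grid as $\gamma$ in the first case and as $\sigma_0$ in the second. ∎

**Theorem 4.7.** *If $\Gamma$ is neither memoryless nor layerwise memoryless, then $\Gamma$-Extension is NP-complete for some constant width.*

*Proof.* Membership in NP is clear. The language is not greedy, so we can define clauses. Choose $R\in\Gamma$ on a set $X$, members $\sigma,\tau\in R$, and a common prefix set $S$ with
$$\sigma[S]\,\tau[X\setminus S]\notin R.\tag{3}$$
If $\Gamma$ is refinable, then some layer is not memoryless, and we choose $\sigma$ and $\tau$ from this layer. Since constraints may repeat elements, we can identify all elements of $X$ that are tied in both orderings. Afterwards, $\sigma$ and $\tau$ have no common tie, and both are linear if $\Gamma$ is refinable.

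*Switches.* Let $\ell$ be a literal. Let $\alpha$ and $\alpha'$ be the restrictions of $\sigma$ and $\tau$, in either order, to a set $Y\subseteq X$. For all $x\prec_\alpha y$, add the clause $\ell\vee x\prec y$. For distinct $x\sim_\alpha y$, named so that $x\prec_{\alpha'}y$, add the gadget of Lemma 4.6 with $\ell$ as the inequality $p\prec q$. Such pairs exist only if $\Gamma$ is not refinable. We call the result the *switch* $(\ell,\alpha,\alpha')$.

In every solution of the switch, $\ell$ holds or $Y$ is ordered as $\alpha$. Conversely, a placement extends to a solution if $\ell$ holds and $Y$ is ordered as $\alpha'$, or if $\neg\ell$ holds and $Y$ is ordered as $\alpha$.

*Wires.* Let $\ell_1,\ell_2$ be literals. Take a new copy of $X$ with the constraint $R$, and require $S$ to precede $X\setminus S$. Add the switches
$$(\ell_1,\ \sigma[S],\ \tau[S])\qquad\text{and}\qquad(\ell_2,\ \tau[X\setminus S],\ \sigma[X\setminus S]).$$
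By (3), every solution satisfies $\ell_1\vee\ell_2$. If $\ell_1$ and $\neg\ell_2$ hold, we obtain a solution by ordering $X$ as $\tau$. If $\neg\ell_1$ and $\ell_2$ hold, we order it as $\sigma$. The *left half* of this wire consists of $S$ and the inner elements of the first switch. The *right half* consists of $X\setminus S$ and the inner elements of the second.

*Reduction.* Take an instance of 3-SAT with three distinct variables in each clause. For the $j$-th clause, create a set $A_j$ that contains a bit for each of its variables and a gadget for the clause on these bits. Whenever bits $b$ in $A_j$ and $b'$ in $A_{j'}$, with $j<j'$, are consecutive occurrences of a variable, add wires for $\neg b\vee b'$ and $b\vee\neg b'$. Put their left halves into $A_j$ and their right halves into $A_{j'}$. Finally, require every element of $A_j$ to precede every element of $A_{j+1}$.

Each $A_j$ contains three bits, one clause gadget and at most twelve halves of wires. So its size, and therefore the width, is bounded by a constant that depends only on $\Gamma$.

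In any solution, all occurrences of a variable have the same value, and all clauses are satisfied. Conversely, given a satisfying assignment, reserve an open interval for each $A_j$, in increasing order. Place the bits according to the assignment. In each wire exactly one literal holds, and we order its copy of $X$ as $\sigma$ or $\tau$ accordingly. Since $S$ is a prefix set of both, the two parts can be placed in their respective intervals. Every switch and clause gadget now has all its terminals in one interval. Observation 4.1 completes the solution. ∎

## 5 The Classification and Its Consequences

Theorems 3.2, 3.3, 4.5 and 4.7 together with Lemma 3.4 give our main result.

**Theorem 5.1.** *Let $\Gamma$ be a language, and parameterize $\Gamma$-Extension by the width $k$.*

1. *If $\Gamma$ is greedy, then the problem can be solved in time $O^*(2^k)$.*
2. *If $\Gamma$ is not greedy, but memoryless or layerwise memoryless, then the problem is XNLP-hard and can be solved in time $O^*((2n/k+2)^k)$. It is XNLP-complete if $\Gamma$ is memoryless. Otherwise, it can be solved with polynomially many calls to a problem in XNLP with parameter $k$.*
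3. *In all other cases, the problem is NP-complete for some constant width.*

Given the relations as lists of orderings, one can decide in polynomial time which case applies. Within the first case, [4] separates the polynomial problems from the NP-complete ones.

A linear relation is refinable and has only one layer. Hence, the statement simplifies in the setting of [1, 11].

**Corollary 5.2.** *Let $\Gamma$ be linear. If it is forward or backward, then $\Gamma$-Extension is in P. Otherwise, the problem is XNLP-complete if $\Gamma$ is memoryless, and NP-complete for some constant width if it is not.*

Every relation of arity at most three is memoryless, because $S$ or its complement has at most one element. So the third case first occurs at arity four. The table gives some examples. Here $T$ is the relation $x\sim y\prec z\ \vee\ x\sim z\prec y$, whose problem is NP-complete by [4], and $H$ is the relation "$u\sim v$ implies $x\sim y$".

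| Language | Reason | Complexity |
|---|---|---|
| $T$ | forward | FPT |
| $H$ | layerwise forward | FPT |
| betweenness, cyclic or intermezzo | memoryless, not greedy | XNLP-complete |
| betweenness and $H$ | layerwise memoryless, not greedy | in XP, XNLP-hard |
| $T$ and $H$ | $T$ not refinable, $H$ not memoryless | NP-complete for constant width |
| $u\prec v\vee x\prec y$ | linear layer not memoryless | NP-complete for constant width |

### 5.1 Minimizing the Cost of a Linear Extension

A *cost function* assigns a non-negative integer to each linear ordering of $\{1,\dots,r\}$. A *term* applies a cost function to $r$ distinct elements. Let $F$ be a finite set of cost functions.

**Problem 3 (Minimum $F$-Extension).**
*Instance:* A set $A$, a set $B$ of pairs, a list of terms over $F$, and an integer $K$.
*Question:* Is there a linear ordering of $A$ that respects $B$ and has total cost at most $K$?

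We call $f$ *additive* if
$$f(\alpha\beta)+f(\alpha'\beta')=f(\alpha\beta')+f(\alpha'\beta)\tag{4}$$
whenever $\alpha,\alpha'$ order the same set and $\beta,\beta'$ order its complement.

**Theorem 5.3.** *Suppose that some function in $F$ is not constant. If all functions in $F$ are additive, then Minimum $F$-Extension is XNLP-complete when parameterized by the width. Otherwise, it is NP-complete for some constant width.*

*Proof.* Let $f$ be additive. For each set $S$ of indices, fix an ordering $\mu_S$ of its complement. By (4), for $x\notin S$ the difference $f(\alpha\,x\,\mu_{S\cup\{x\}})-f(\alpha\,\mu_S)$ is the same for all orderings $\alpha$ of $S$. Summing these differences along an ordering $\sigma$ gives $f(\sigma)-f(\mu_\emptyset)$. So the total cost is a constant plus a sum of costs of single-element steps. It is polynomially bounded, and the algorithm of Theorem 3.2 can keep track of it. This proves membership in XNLP.

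For hardness, take a non-constant $f\in F$. There is an adjacent transposition with $f(\alpha yx\beta)-f(\alpha xy\beta)=\delta>0$. Add one chain for $\alpha$ before all other elements and one for $\beta$ after them. This does not increase the width. For any two other elements $u,v$, we now have a term that charges an extra $\delta$ if $v\prec u$.

The terms for $(u,v)$, $(v,w)$ and $(w,u)$ together charge an extra $\delta$ if the cyclic triple $(u,v,w)$ is satisfied, and $2\delta$ otherwise. Taking $K$ as the sum of the minimum costs of these groups of terms, we obtain a reduction from the XNLP-hard extension problem for cyclic triples.

Now let $f$ violate (4). The difference of the two sides telescopes along sequences of adjacent transpositions from $\alpha$ to $\alpha'$ and from $\beta$ to $\beta'$. So we may assume that $\alpha,\alpha'$ differ by one adjacent transposition, and likewise $\beta,\beta'$. Pairs in $B$ can restrict a tuple to the four orderings in (4).

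Apply $f$ once to the tuple and once to the tuple with both transposed pairs exchanged. The total cost is the left side of (4) on $\alpha\beta$ and $\alpha'\beta'$, and the right side on the other two orderings. The two cheaper orderings form a linear relation $R$ that is not memoryless. Choosing $K$ as before, we reduce $\{R\}$-Extension to our problem without increasing the width. Corollary 5.2 finishes the proof. ∎

In particular, minimizing the number of violated pairs or triples over the linear extensions of a partial order is XNLP-complete for every non-trivial constraint type. This includes Feedback Arc Set with precedence constraints.

### 5.2 Graph Search Trees

A rooted spanning tree of a graph is a *last-in tree of Generic Search* if the vertices can be ordered, starting with the root, so that the parent of every other vertex is its last earlier neighbor. Equivalently, parents precede children, and for no non-tree edge $vw$ does $w$ lie between $v$ and its parent. These are intermezzo constraints. Beisegel et al. [1] proved that recognizing such trees is W[1]-hard in the number of leaves. A direct reduction gives the exact complexity.

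**Theorem 5.4.** *Recognizing rooted last-in trees of Generic Search is XNLP-complete when parameterized by the number of leaves, even if the tree consists of paths that share only the root.*

*Proof.* Membership follows from Theorem 3.2, since the width of the tree order is the number of leaves.

Call a vertex *open* while its parent has been visited and the vertex itself has not. Suppose that parents precede children and that no non-tree edge contains the root. Then the tree is the last-in tree exactly if the two ends of a non-tree edge are never open together.

Given an instance of Accepting NNCCM, attach $k+1$ paths to the root. The *clock* is the path $c_1,\dots,c_{2m+1}$. Path $i$ consists of the vertices $u^i_{v,h}$ with $0\le v\le N$ and $1\le h\le2m+1$, in lexicographic order. We add the following edges.

- Join $c_{2t}$ to all $u^i_{v,h}$ with $h\ne2t$.
- Join the last vertex of each path $i$ to $c_1,\dots,c_{2m}$.
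- If the $t$-th check is $(i,j,a,b)$ with $i\ne j$, join $u^i_{a,2t}$ to $u^j_{b,2t}$. If it is $(i,i,a,a)$, join $u^i_{a,2t}$ to $c_{2t}$.

Consider a valid ordering at a moment when $c_{2t}$ is open. By the second rule, no path is finished. By the first, the open vertex of path $i$ has the form $u^i_{v,2t}$. Setting $v^i_t=v$ gives non-decreasing values, which pass all checks by the third rule.

Conversely, suppose that values $v^i_t$ pass all checks. For $t=1,\dots,m$, starting with $c_{2t-1}$ open, proceed as follows. Advance the paths one after another until $u^i_{v^i_t,2t-1}$ is open. Advance each of them by one vertex, then the clock by two, and then each path by one more. At the end, finish the paths one after another, and then the clock. Whenever two paths have open vertices with even second index, both are of the form $u^i_{v^i_t,2t}$ for the current $t$. The rules involving the clock are respected as well, so no non-tree edge ever has two open ends. ∎

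## 6 Conclusion

We have classified all ordering problems with finitely many constraint types by the width of the partial order. The two natural methods, greedy extension and dynamic programming over ideals, suffice once they are combined with the propagation of forced ties. Under the assumptions FPT ≠ W[1] and P ≠ NP, they give an FPT or XP algorithm whenever one exists.

Some questions remain open. We do not know which layerwise memoryless languages lead to problems in XNLP itself. The constant width in Theorem 4.7 depends on the language, and its least value is unknown. Theorem 5.3 covers only linear orderings, and it would be interesting to allow ties. Finally, the reduction in Theorem 4.5 is linear in the parameter. An algorithm with running time $f(k)n^{o(k)}$ for any one non-greedy language would therefore give such an algorithm for Accepting NNCCM. Does one exist?
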